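\documentclass[a4paper,USenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\newcommand{\eps}{\varepsilon}
\title{Tight Bounds for Upward Book Embeddings of Partitioned Digraphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Design and analysis of algorithms}
\keywords{upward book embeddings, partitioned digraphs, upward planarity, treewidth, SPQR-trees}

\begin{document}
\maketitle

\begin{abstract}
In a partitioned digraph every edge is assigned to one of $k$ pages, and an upward book embedding is a topological ordering in which no two edges of a page cross. Akitaya, Demaine, Hesterberg, and Liu [GD 2017] proved that deciding its existence is NP-complete for $k\ge 3$, and Da Lozzo, Frati, and Rutter [SoCG 2026] extended this to $k=2$. We determine where the hardness begins.

First, the problem is NP-complete for two pages of which one is a matching and the other has maximum degree two, and also for three matchings. This completes the classification by the number of pages and their maximum degrees. Second, for two pages, $n$ vertices, and $\sigma$ sources we give a $2^{O(\sqrt\sigma)}n$-time algorithm. This bound is optimal under the Exponential Time Hypothesis (ETH) and is new even for upward planarity testing. Finally, we solve the two-page problem in $n^{O(w)}$ time for treewidth $w$, which is again optimal under ETH, and in $O(n^2)$ time for all directed partial $2$-trees. With three pages, in contrast, the problem is NP-complete for single-source digraphs of constant pathwidth.
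\end{abstract}

\section{Introduction}

A book embedding orders the vertices of a graph along a line, the \emph{spine}, and distributes the edges over \emph{pages} so that no two edges of a page have alternating end-vertices~\cite{BK}. For a digraph, the embedding is \emph{upward} if the order is topological~\cite{HPT}. In \textsc{Partitioned Upward Book Embedding} the pages are given and only the order is sought. The problem goes back to a question of Edmonds on map folding, in which every page is a matching; see~\cite{ADHL}.

\subparagraph{Partitioned book embeddings.}
One page can be handled in linear time~\cite{HP}. Akitaya et al.~\cite{ADHL} proved NP-completeness for three pages and for four matchings, and gave a linear-time algorithm for two matchings. They left two cases open: two arbitrary pages, and three matchings. Da Lozzo, Frati, and Rutter~\cite{DFR} settled the first. They characterized the upward embeddings that support a two-page layout and deduced NP-completeness, even when one page is a matching and the other is a forest of stars. They also gave an $O(n\log^3n)$-time test for a fixed planar embedding and an $O(n^3)$-time test for biconnected partial $2$-trees. They asked whether the latter can be made quadratic and freed of biconnectivity. They further asked about digraphs with one or few sources, about bounded treewidth, and about parameters more restrictive than treewidth.

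\subparagraph{Upward planarity.}
Testing upward planarity is NP-complete~\cite{GT}. It takes linear time for one source~\cite{BBMT} and quadratic time for partial $2$-trees~\cite{C2}. Chaplick et al.~\cite{C1} showed that it is polynomial for bounded treewidth, and fixed-parameter tractable in the treedepth and in the number $\sigma$ of sources, with a single-exponential dependence on $\sigma$. Jansen et al.~\cite{J} excluded time $f(w)n^{o(w)}$ for treewidth $w$ under ETH. Subdividing every edge into one edge of each page reduces upward planarity to our two-page problem~\cite{DFR} and preserves sources and treewidth. So the lower bounds carry over. The algorithms do not, because the pages impose further constraints.

\subparagraph{Our Contributions.}
We first lower the hardness results of~\cite{ADHL,DFR} to their exact threshold. If a maximum degree is prescribed for each page, then the problem is NP-complete in every case except one page and two matchings (Corollary~\ref{cor:dichotomy}).

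Second, we answer the questions of~\cite{DFR} listed above; see Table~\ref{tab}. The two-page problem is solvable in $2^{O(\sqrt\sigma)}n$ time, hence in linear time for a bounded number of sources and in $2^{O(\sqrt n)}$ time in general. Both exponents are optimal under ETH, and the same holds for upward planarity. The problem is also solvable in $n^{O(w)}$ time for treewidth $w$, in $2^{O(d^2)}n$ time for treedepth $d$, and in $O(n^2)$ time for partial $2$-trees. No connectivity is assumed.

The algorithms start from the characterization in~\cite{DFR}, which we turn into a condition on single vertices. The dynamic program on SPQR-trees follows~\cite{C1,C2,DFR,DGL}, and the special treatment of components without sources originates in~\cite{C1}. The new step for few sources is that the two sides of such a component can be optimized independently. This lets us contract every rigid skeleton to a graph of treewidth $O(\sqrt\sigma)$.

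\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
restriction & two pages & three pages\\\hline
all pages matchings & $O(n)$ \cite{ADHL} & NP-complete (Thm.~\ref{th:three})\\
page degrees $1$ and $2$ & NP-complete (Thm.~\ref{th:two}) & \\
$\sigma$ sources & $2^{O(\sqrt\sigma)}n$ (Thm.~\ref{th:sources}) & NP-complete for $\sigma=1$ (Thm.~\ref{th:three})\\
treewidth $w$ & $n^{O(w)}$ (Thm.~\ref{th:tw}) & NP-complete for $w=O(1)$ (Thm.~\ref{th:three})\\
partial $2$-trees & $O(n^2)$ (Thm.~\ref{th:tw}) & \\\hline
\end{tabular}
\caption{Complexity of \textsc{Partitioned Upward Book Embedding}.}\label{tab}
\end{table}

\section{Preliminaries}

Input digraphs are simple and have $n\ge2$ vertices and $m$ edges. We may assume that they are acyclic and, since components can be embedded one after another, connected. Connectivity and width parameters refer to the underlying graph. Two pages are called $L$ and $R$ and are drawn to the left and right of a vertical spine. In this case we may also assume planarity, so $m=O(n)$.

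\subparagraph*{Arrangements.}
An \emph{end} is an incidence of an edge with a vertex. It is a \emph{tail} if the edge leaves the vertex and a \emph{head} otherwise. An \emph{arrangement} orders the tails at each vertex from left to right, and likewise the heads. Clockwise around a vertex we then read a symbol $\eps$, which stands for the direction east, the heads from right to left, and the tails from left to right. This defines angles and faces.

An angle between two heads that does not contain $\eps$ is a \emph{top} and has \emph{weight} $1$. An angle between two tails that contains $\eps$, that is, the large angle of a source, has weight $-1$. All other angles have weight $0$. The angles at a vertex $v$ have total weight $\operatorname{indeg}(v)-1$, so all angles together have weight $m-n$. The weight of a face is the sum over its angles. An arrangement is \emph{upward} if it comes from an upward planar drawing.

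\begin{theorem}[\cite{BBLM,DGL}]\label{th:up}
An arrangement is upward if and only if it is planar, one face has weight $-1$, and all other faces have weight $1$. The face of weight $-1$ is the outer face.
\end{theorem}

The usual statement counts large minus small angles in a face. This count is $-2$ times the weight, since a face has as many angles between two heads as between two tails.

\subparagraph*{Two pages.}
A \emph{fan} consists of the ends at one vertex with the same direction and page. An arrangement is \emph{4-modal} if in each of its orders the $L$-ends precede the $R$-ends. The \emph{outer side} of an edge is its left side if it is in $L$ and its right side otherwise. An end \emph{covers} the ends of its fan on whose outer side it lies, and is \emph{outermost} if no end covers it.

A face $f$ is \emph{impossible} if its boundary contains a maximal directed path such that: all edges of the path are in one page and have $f$ on their outer side; the angles of $f$ at both extremes of the path are small; and the rest of the boundary is not a single edge.

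\begin{theorem}[{\cite[Sect.~3]{DFR}}]\label{th:dfr}
An upward arrangement is induced by an upward book embedding in the pages $L,R$ if and only if it is 4-modal and has no impossible face.
\end{theorem}

\subparagraph*{Decompositions.}
We use rooted SPQR-trees in which every S-node has two children. They have linear total size and are computable in linear time~\cite{GM}. The skeleton of a node has an edge for each child and a \emph{parent edge} between the two poles. We identify a node with its pertinent graph, whose vertices other than the poles are \emph{interior}. The skeleton of an R-node is a minor of the graph and has two embeddings, which are mirror images.

The \emph{constraint graph} of a constraint satisfaction problem joins two variables if they occur in a common constraint. If it has treewidth $t$ and the domains have size at most $D\ge2$, the problem is solvable in $D^{O(t+1)}$ times linear time, by dynamic programming on the tree decomposition computed in~\cite{BDD}.

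\section{Characterization by Pinned Ends}

In this section we replace impossible faces by a condition on single vertices. We first remove the exception for single edges by turning both pages into forests.

Consider a block of a page that contains a cycle. In a one-page embedding of a biconnected graph, consecutive vertices are adjacent, and so are the first and the last~\cite{BK}. So we reject unless the block has a directed Hamiltonian path $P=(x_0,\dots,x_r)$, contains $(x_0,x_r)$, and has no crossing in this order. Its edges outside $P$ are \emph{chords}. We delete the chords and \emph{mark} the ends of $P$ at $x_1,\dots,x_{r-1}$. Doing this for all such blocks takes linear time. The resulting \emph{pruned} digraph is a connected spanning subgraph with the same sources, and its pages are forests.

\begin{lemma}\label{le:prune}
A digraph has an upward book embedding in the pages $L,R$ if and only if its pruned digraph has one in which all marked ends are outermost.
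\end{lemma}
\begin{proof}
In an embedding of the whole digraph, an edge outside the block that covers a marked end of $P$ would cross $(x_0,x_r)$ or an edge of $P$.

Conversely, restore the chords one block at a time. By the marks of $P$, every other edge of the page with an end-vertex strictly between $x_0$ and $x_r$ lies under a single edge of $P$. So the chords cross nothing. The marks of the remaining blocks stay outermost. Indeed, if such a marked end shares a fan with a chord, it covers the end of $P$ in that fan. As two blocks share at most one vertex, its edge then passes over the entire rest of $P$ on that side, and hence over the chord.
\end{proof}

\begin{lemma}\label{le:hook}
Let some ends of an acyclic digraph be \emph{blocked}, so that each vertex has at most one unblocked head and at most one unblocked tail. Call a directed path a \emph{hook} if its first tail and its last head are blocked. There is no hook if and only if one can choose an unblocked end of every edge so that no two chosen ends are at the same vertex.
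\end{lemma}
\begin{proof}
On a hook we would have to choose the head of the first edge, hence of the second, and finally of the last, which is blocked. If there is no hook, choose the tail of $e$ if some directed path starting with $e$ ends in a blocked head, and choose the head of $e$ otherwise. The chosen ends are unblocked. If a tail at $v$ is chosen, then all edges entering $v$ have their tails chosen too.
\end{proof}

A \emph{solution} of a pruned digraph is a 4-modal upward arrangement together with one \emph{pinned} end of every edge, such that all pinned and marked ends are outermost and no vertex has two pinned ends in the same page. A solution restricts to a solution of every connected subgraph.

\begin{theorem}\label{th:char}
A pruned digraph has an upward book embedding in which all marked ends are outermost if and only if it has a solution.
\end{theorem}
\begin{proof}
In a 4-modal upward arrangement, block the ends that are not outermost. By Theorem~\ref{th:dfr} and Lemma~\ref{le:hook}, it suffices to show that some face is impossible if and only if some page has a hook. The path that makes a face impossible is a hook. Conversely, all ends at inner vertices of a shortest hook are outermost. So the hook runs along the face on its outer side and has small angles at both extremes. The rest of that boundary is not a single edge, since this edge would close a cycle in the page.
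\end{proof}

\section{Computational Complexity}

The problem is clearly in NP. In this section we prove hardness in the two smallest cases that are not known to be polynomial.

\subsection{Two pages}

We follow the scheme of Garg and Tamassia~\cite{GT}, in the form given by Jansen et al.~\cite{J}, with the crossing gadget of~\cite{DLP}. We use new tendrils of maximum degree three, and we keep all capacities bounded.

\begin{theorem}\label{th:two}
The two-page problem is NP-complete even if $L$ is a matching and every component of $R$ has at most two edges. Under ETH, these instances cannot be solved in $2^{o(\sqrt n)}$ time.
\end{theorem}
\begin{proof}
We reduce from \textsc{Not-All-Equal 3-Sat} without negations, with $N$ clauses. The standard reduction from \textsc{3-Sat} has linear size, so ETH excludes time $2^{o(N)}$~\cite{IPZ}.

\textbf{Step 1.} An orientation of a graph with edge capacities is \emph{balanced} if at every vertex the incoming and outgoing capacities are equal. For each clause $C$ take an edge $y_Cy'_C$ of capacity $1$. For each variable take a cycle whose capacities alternate between $2$ and $3$, with one edge of capacity $2$ for each occurrence. For an occurrence in $C$, join the first vertex of that edge to $y_C$ and the second to $y'_C$, with capacity $1$.

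If a vertex has three edges with capacities $a,b,a+b$, then the orientation of one of them determines the others. Hence each variable has two states, and its edges to the vertices $y_C$ are all incoming or all outgoing. The vertices $y_C,y_C'$ can be balanced exactly when the three states are not all equal.

Draw this graph with $O(N^2)$ crossings. At each crossing, replace a short piece of one edge, of capacity $c$, by two parallel edges of capacities $4$ and $4+c$. Turn their crossings with the other edge into vertices. Such a vertex has capacities $a,a,b,b$ with $a\ne b$, so both orientations pass straight through it. Subdivide edges to make the graph simple, and triangulate it with edges of capacity $0$. The result has $O(N^2)$ vertices, and has a balanced orientation if and only if the formula is satisfiable. Its dual $D$ is cubic and triconnected and inherits the capacities.

\textbf{Step 2.} For $c\ge1$, the \emph{tendril} $T_c$ replacing an edge $(u,v)$ has vertices $p$, $q=a_{2c+1}=b_{2c+1}$, and $a_i,b_i,z_i$ for $1\le i\le 2c$. It has the edges $(u,p),(p,a_1),(p,b_1),(q,v)$, the edges
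\[(b_i,a_i),\quad(a_i,z_i),\quad(a_{i+1},z_i),\quad(b_{i+1},b_i)\qquad\text{for odd } i,\]
and the reverses of these four edges for even $i$. Only the $z_i$ are sources or sinks.

The ladder between $p$ and $q$, together with an edge $pq$, is a subdivision of a triconnected graph. So it can only be flipped as a whole, and its cells are faces. The cell $pa_1b_1$ has weight $1$. The cell containing $z_i$ has weight $1$ if its angle at $z_i$ is small, and $0$ otherwise. Hence in an upward arrangement every $z_i$ has its large angle outside the ladder. Then the side through the $a_i$ has weight $-c$, from the sources $z_2,z_4,\dots$, and the side through the $b_i$ has weight $c$, from the tops at $b_1,b_3,\dots$.

Subdivide two edges of a face $f_0$ of $D$ by vertices $s$ and $t$, leaving the capacity on one half of each. Orient the edges by an $st$-numbering. With the large angles of $s$ and $t$ in $f_0$, this arrangement is upward~\cite{DT}. With any choice of these two angles, each face $f$ has a weight $w_0(f)\in\{-1,0,1\}$.

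Let $G$ arise by replacing each edge of capacity $c>0$ by $T_{3c}$. Flipping the tendrils corresponds to orienting the triangulation, with each edge pointing to the side of positive weight. The face of $G$ corresponding to $f$ has weight $w_0(f)+3\delta(f)$, where $\delta(f)$ is the incoming minus the outgoing capacity at the vertex dual to $f$. This can be $\pm1$ only if $\delta(f)=0$. By Theorem~\ref{th:up}, $G$ is upward planar if and only if there is a balanced orientation.

\textbf{Step 3.} Each vertex of $G$ has two ends of the same direction and at most one further end, of the opposite direction. Assign the former to $R$ and the latter to $L$. Subdivide each edge once or twice, so that the pages alternate along it and agree with this assignment. The pages now have the stated form, and there are $O(N^2)$ vertices.

An upward book embedding gives an upward planar drawing of $G$. Conversely, every upward arrangement of the subdivision is 4-modal. It has no impossible face, since every maximal directed path on a face contains a whole subdivided edge and thus meets both pages. Theorem~\ref{th:dfr} completes the proof.
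\end{proof}

\subsection{Three pages}

As in~\cite{ADHL}, we copy a linear order through layers of nested edges. Here the layers are kept apart by two walls and a counting argument, which needs no fourth page.

\begin{theorem}\label{th:three}
The three-page problem is NP-complete even if all pages are matchings, the digraph has one source and one sink, and its pathwidth is bounded by an absolute constant.
\end{theorem}
\begin{proof}
We are given a set $X$ and two disjoint sets $S,O$ of pairs from $X$. We must decide whether there are two linear orders of $X$ that agree on every pair in $S$ and disagree on every pair in $O$. This is the sandwich problem for permutation graphs, which is NP-complete~\cite{GKS}.

\textbf{Tests.} Let $Y$ consist of $h,h'$ and of $x^1,x^2,x^3$ for $x\in X$. A \emph{test} is a set of one or two disjoint arcs on $Y$. An order of $Y$ \emph{passes} it if the arcs point forward and do not cross. We use the following tests:
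\begin{itemize}
\item for $x\in X$, the four single arcs $(x^1,h),(h,x^2),(x^2,h'),(h',x^3)$;
\item for $xy\in O$, the test $\{(x^1,x^3),(y^1,y^3)\}$;
\item for $xy\in S$, the tests $\{(x^1,x^2),(y^1,y^2)\}$ and $\{(x^2,x^3),(y^2,y^3)\}$.
\end{itemize}
The single arcs separate the three copies of $X$. A test with two arcs then says that two copies disagree on $xy$. So if an order passes all tests, copies $1$ and $3$ solve the instance. Conversely, two suitable orders serve as copies $1$ and $3$, with the reverse of the first as copy $2$.

\textbf{Construction.} List \emph{events} as follows. Open $h$ and $h'$. For each $x$ in turn, open $x^1,x^2,x^3$ and perform the four tests of $x$. Perform the remaining tests. For each $x$ in reverse order, close $x^1,x^2,x^3$. Close $h$ and $h'$. The $j$-th of these $N$ events has time $2j+1$ if it is a closing and time $2j$ otherwise. Let $T=2N+2$.

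A \emph{track} $y$ is a directed path with one vertex $y_t$ for each time $t$ in an interval. The edge $(y_t,y_{t+1})$ is in page $A$ for even $t$ and in page $B$ for odd $t$. We take two \emph{walls} $p,q$ and a \emph{guide} $g$, which are tracks from time $0$ to $T$. Each $y\in Y$ gets a track from its opening to its closing. We add $(g_0,q_0)$ to $B$ and $(g_T,q_T)$ to $A$. Page $C$ contains:
\begin{itemize}
\item $(p_0,g_0)$ and $(p_T,g_T)$;
\item for $0<t<T$, the \emph{rung} $(p_t,q_t)$ if $t$ is even and $(q_t,p_t)$ if $t$ is odd;
\item $(g_t,y_t)$ if $y$ opens at time $t$, and $(y_t,g_t)$ if it closes at time $t$;
\item $(y_t,z_t)$ for each arc $(y,z)$ of the test at time $t$.
\end{itemize}
The pages are matchings, $p_0$ is the only source, and $q_T$ is the only sink.

\textbf{Correctness.} Given an order that passes all tests, sort the vertices by time. At even times list $p$, $g$, the tracks of $Y$ in that order, and $q$. At odd times use the reverse order. This is an upward book embedding.

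Conversely, consider any upward book embedding. The walls are forced into the order $p_0,q_0,q_1,p_1,p_2,q_2,\dots$. Let $I_j$ be the open interval between $p_j$ and $q_j$. For $j<T$, an edge of a track other than the walls that starts in $I_j$ ends in $I_j\cup I_{j+1}$. Indeed, if it is in the page of the wall edges leaving time $j$, these two edges confine it to $I_j\cup I_{j+1}$. If it is in the other page, the wall edges entering time $j$ confine it to $I_j$; for $j=0$ only the guide is concerned, and $(g_0,q_0)$ confines it.

Since $g_0\in I_0$ and $g_T\in I_T$, the guide advances at every step, so $g_t\in I_t$ for all $t$. By the rungs, $y_t\in I_t$ when $y$ opens and when it closes, and hence at all times in between. So the track edges leaving time $t$ are nested, and the order of the tracks is reversed at each step. At the time of the last opening all tracks are present, and their order passes all tests.

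\textbf{Pathwidth.} Call $p,q,g,h,h'$ the frame, and the three tracks of $x$ its band. Edges within the frame or within a band span at most one time step. Every other edge joins the band of some $x$ to the frame, at one of the first seven or the last three events involving $x$. Sweep the frame forward from time $0$ and backward from time $T$, so that both sweeps reach these events of $x$ together. At that moment keep the $O(1)$ frame vertices at these times in the bag and sweep the band of $x$. This gives a path decomposition of constant width.
\end{proof}

Together with the algorithms of~\cite{ADHL,HP}, we obtain the following.

\begin{corollary}\label{cor:dichotomy}
Fix $d_1,\dots,d_k\in\{1,2,\dots,\infty\}$ and consider the instances in which page $i$ has maximum degree at most $d_i$. The problem is solvable in linear time if $k=1$, or if $k=2$ and $d_1=d_2=1$. It is NP-complete in all other cases.
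\end{corollary}

\section{Test for Digraphs of Bounded Treewidth}\label{se:tw}

From now on $G$ is pruned and we look for a solution. Let $\sigma$ be the number of sources and $\ell$ the length of a longest undirected path.

To avoid guessing the outer face, we put a \emph{token} $\star$ of weight $2$ into one of its angles. Then every face has weight $1$. Conversely, by Euler's formula, a planar arrangement with tokens in which all faces have weight $1$ has exactly one token, and so it is upward.

The \emph{letter} of an end records its direction, its page, and whether it is marked or pinned. It is \emph{free} if the end is neither. The \emph{word} of a vertex is the clockwise cyclic sequence of its letters and of the symbols $\eps,\star$ placed at it. A word is \emph{valid} if it meets the requirements on a vertex of a solution and has at most one $\star$. We identify words that differ only in the lengths of runs of equal free letters. There are then $O(1)$ valid words.

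\subsection{Cut-vertices}

A \emph{branch} of a connected digraph $H$ at $x$ is the subgraph induced by $x$ and a component of $H-x$. An \emph{assembly} is a valid word without $\star$, with a partition of its ends into non-crossing parts and one distinguished end. The part containing this end is \emph{leading}. Its \emph{trace} is obtained by deleting the other parts. The trace of any other part is obtained by replacing the distinguished end by $\star$ and deleting all remaining ends of other parts. A word \emph{fits} a trace if it equals the trace or, for the leading trace, equals it after deleting $\star$.

\begin{lemma}\label{le:glue}
A solution of $H$ yields solutions of the branches at $x$ whose words at $x$ fit the traces of an assembly. Conversely, such solutions of the branches yield a solution of $H$. In both directions the words at all other vertices are unchanged.
\end{lemma}
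\begin{proof}
Given a solution of $H$, partition the ends at $x$ by branches. Let the leading branch be one that bounds the angle containing the token. It lies in the outer face of every other branch, so these can take their tokens as in their traces.

For the converse, adjust the runs in the assembly to the actual numbers of ends, and use induction on the number of branches. Since the parts do not cross, some non-leading part has all other ends in its angle containing $\star$. Remove its branch, combine the others, and insert it again. This merges its outer face with one face $f$ and changes no other face. The total weight at $x$ is the indegree minus one, so it exceeds the sum of the two previous totals by one. Ignoring tokens, the merged face therefore has weight $w(f)+(-1)+1=w(f)$.
\end{proof}

\begin{lemma}\label{le:pump}
Whether a multiset of words is the multiset of traces of an assembly depends only on which words occur in it zero times, once, or more often.
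\end{lemma}
\begin{proof}
Exactly one trace has no $\star$, and a non-leading part can always be deleted. So it suffices to show that if two non-leading parts have the same trace, a third can be added.

Cut the word at $\eps$ and on both sides of the distinguished end, and call the resulting maximal runs of equal letters \emph{zones}. The two parts have only free letters and meet the same zones. As they do not cross, they meet at most two zones. If there is one, add a single end next to an end of one of the parts. If there are two, add an end just after that part's last end in the first zone and an end just before its first end in the second zone. The new part crosses nothing and has the required trace.
\end{proof}

Root the block-cut tree at a vertex that is not a cut-vertex. Each block $B$ then has a parent vertex $x_B$. Let $G_B$ be the union of $B$ and its descendants. The \emph{table} of $B$ is the set of words at $x_B$ in the solutions of $G_B$. So $G$ has a solution if and only if the topmost block has a non-empty table.

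For a vertex $x\neq x_B$ of $B$, the graphs $G_{B'}$ with $x_{B'}=x$ are the branches \emph{hanging} at $x$. The \emph{rule} of $x$ is the set of words that, together with one word from the table of each hanging branch, fit the traces of an assembly. By Lemma~\ref{le:pump}, we can compute it in constant time per branch, by keeping the set of attainable multiplicity vectors truncated at two. The rule of $x_B$ allows all valid words.

By Lemma~\ref{le:glue}, the table of $B$ consists of the words at $x_B$ in the solutions of $B$ that obey all rules. This is trivial to compute if $B$ is an edge. Otherwise we use the SPQR-tree of $B$, rooted at an edge incident to $x_B$. Note that $B$ has at most $\sigma$ sources, since each of them is reached from a source of $G$ by a path that avoids the rest of $B$.

\subsection{Signatures}

A \emph{partial solution} of a node $K$ consists of a planar embedding of $K$ plus the parent edge, a pinned end of each edge of $K$, and symbols $\eps,\star$ in angles not bounded by the parent edge. We require that:
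\begin{itemize}
\item each interior vertex has a valid word that obeys its rule;
\item the word at each pole, read from the parent edge, is a contiguous part of a valid word;
\item each face not incident to the parent edge has weight $1$;
\item the number $t$ of tokens is at most one.
\end{itemize}
Its \emph{signature} consists of the two words at the poles, $t$, and the weights $a,b$ of the two \emph{sides} of $K$. These are the two boundary paths facing the parent edge, without the angles at the poles. The \emph{table} of $K$ is the set of its signatures.

Delete the parent edge, and put $\eps$ into the resulting angle at each pole that lacks it. Let $\gamma$ be the total weight of these two angles; it depends only on the words. Counting weights and applying Euler's formula gives
\begin{equation}\label{eq:sum}
a+b+\gamma=2t-1.
\end{equation}
In particular, for $t=0$ we obtain a solution of $K$ whose outer face is where the parent edge was. Only sources give negative weight, so $a,b\ge-\sigma$. By~\eqref{eq:sum}, there are $O(\zeta_K)$ candidate signatures, where $\zeta_K=\min\{|E(K)|,\ell,\sigma\}$. We store tables in arrays indexed by $a$.

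\subsection{Q-node and S-node}

A Q-node has at most two signatures, one for each choice of the pinned end. For an S-node with children $K_1,K_2$, we try every pair of signatures and every placement of symbols in the two new angles at the common vertex, and check the rule of that vertex. This takes $O(\zeta_{K_1}\zeta_{K_2})$ time.

\subsection{P-node}

We use contracted sequences as in~\cite{C2,DFR}.

\begin{lemma}\label{le:P}
The table of a P-node $K$ with $r$ children can be computed in $O(r\zeta_K)$ time.
\end{lemma}
\begin{proof}
A partial solution gives a sequence of signatures of the children, possibly with symbols between them at the poles. Call a signature \emph{plain} if $t=0$ and each of its two words is a single free letter.

Consider two consecutive plain signatures with the same letters and no symbol between them. An angle between equal letters weighs one more without $\eps$ than with it. So the face between the two children has weight $b+a'+\gamma+2$, where $a'$ belongs to the second. By~\eqref{eq:sum}, this is $1$ exactly when $a'=a$, that is, when the signatures are equal. Contract each run of such signatures into one entry. Conversely, a plain entry can be repeated any number of times.

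Each non-plain entry, and each border between two plain entries, accounts for a symbol, a non-free letter, or a change of letter. So the contracted sequence has length $O(1)$. Given its words and tokens, the first weight determines all others. Hence there are $O(\zeta_K)$ contracted sequences. One of them is realizable if and only if the children can be mapped onto its entries so that each child has its entry in its table and only plain entries are used more than once. We test this in $O(r)$ time by scanning the children and keeping the possible sets of used entries.
\end{proof}

\subsection{R-node}\label{sub:R}

Fix an embedding of the skeleton and a candidate signature. For each vertex and each face of the skeleton choose a starting edge, namely the parent edge whenever possible. We set up a constraint problem with one variable for each angle $\alpha$ of the skeleton. If $\alpha$ is at the vertex $x$ and in the face $f$, its variable records:
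\begin{itemize}
\item the symbols placed in $\alpha$ and the two letters bounding it;
\item the word read at $x$ from the starting edge up to $\alpha$;
\item the weight collected along $f$ from the starting edge up to $\alpha$.
\end{itemize}
Each child constrains its four angles: some signature in its table must account for the changes between their variables. A starting edge also checks the completed word against the rule, or the completed weight against the value $1$. The parent edge checks them against the candidate. The number of tokens is then correct by the count that gave~\eqref{eq:sum}. So this problem is satisfiable exactly when the candidate is realizable with the chosen embedding.

Faces of $B$ are cycles, so the domains have size $O(\ell)$. The variables are the edges of the medial graph of the skeleton, and the constraints are its vertices. The carving width of the medial graph of a connected plane graph is twice the branchwidth of that graph~\cite{ST}. Hence the constraint graph has treewidth $O(w)$ if $G$ has treewidth $w$. The table is thus computed in $\ell^{O(w)}$ time per skeleton edge.

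\subsection{Root}

At the root we combine each signature of the child with the reference edge, place symbols in the four new angles in all ways, and check the two rules and the two faces. This gives the table of $B$.

\begin{theorem}\label{th:tw}
The two-page problem can be solved in $n^{O(w)}$ time for treewidth $w$, in $2^{O(d^2)}n$ time for treedepth $d$, and in $O(n^2)$ time for directed partial $2$-trees.
\end{theorem}
\begin{proof}
Correctness follows from Lemma~\ref{le:prune} and Theorem~\ref{th:char}, and pruning increases no parameter. The total time is $O(n)\cdot\ell^{O(w)}$. This gives the first two bounds, since $\ell<n$, $w<d$, and $\ell<2^d$. A partial $2$-tree has no R-nodes. Its P-nodes take $O(n^2)$ time in total by Lemma~\ref{le:P}. Its S-nodes take time $O(\sum|E(K_1)||E(K_2)|)=O(m^2)$, because each pair of edges is counted only at its lowest common ancestor.
\end{proof}

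By~\cite{J} and the subdivision of~\cite{DFR}, ETH excludes time $f(w)n^{o(w)}$ for every computable $f$.

\section{Test for Digraphs with Few Sources}

Tables have size $O(\sigma)$, so everything in Section~\ref{se:tw} except the R-nodes takes $O(\sigma^2n)$ time. In this section we reduce the constraint problem of an R-node to a Boolean one of treewidth $O(\sqrt\sigma)$.

\subsection{Branches without sources}

In a solution, call an outermost tail \emph{exposed} if the outer face lies on the outer side of its edge.

\begin{lemma}\label{le:single}
In a solution of a digraph with a single source, the outer face contains the large angle of the source and no top. No directed path within one page starts with an exposed tail and ends with a head that is not outermost.
\end{lemma}
\begin{proof}
The outer face has weight $-1$ and there is only one negative angle, which proves the first claim. For the second, take a shortest such path from a given exposed tail. The heads at its inner vertices are outermost by minimality. So are the tails, as there is no hook. Thus the path runs along the outer face and ends at a top, a contradiction.
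\end{proof}

Fix a block $B$. A vertex $x$ of $B$ is \emph{special} if $x=x_B$, or $x$ is a source of $B$, or a branch hanging at $x$ contains a source of $G$ other than $x$. There are at most $\sigma+1$ special vertices.

\begin{lemma}\label{le:rule}
If $x$ is not special and its rule admits some word of $B$, then the rule only forbids pinning in those fans of tails in which a hanging branch has a marked end.
\end{lemma}
\begin{proof}
Each hanging branch has $x$ as its only source. By Lemma~\ref{le:single}, in any of its solutions the token can be moved to the angle at $x$ that contains $\eps$, and the outermost tails at $x$ are exposed. By Lemmas~\ref{le:hook} and~\ref{le:single}, we can re-pin so that no end at $x$ is pinned.

Since $B$ has a head at $x$, in every assembly it lies in the angle containing $\eps$ of every hanging branch. So we may assume that $B$ is leading and that the hanging branches have no pins at $x$. Move each branch without marks at $x$ to the border between the $L$-tails and the $R$-tails. A branch with a marked $R$-tail contains the rightmost tail, so it lies to the right of all tails of $B$; the case of $L$ is symmetric. Now the outermost end of $B$ in a fan is outermost in the assembly, unless a hanging branch has a mark in that fan.
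\end{proof}

If some rule admits no word of $B$, the table of $B$ is empty. Otherwise, call the tails whose pinning is forbidden by Lemma~\ref{le:rule} \emph{barred}, and enforce this at the Q-nodes.

We also allow $\star$ only at special vertices. This is harmless. The outer face of $B$ contains a source of $B$, and a token at a non-special vertex can be moved there. At worst the word at $x_B$ gains a $\star$, and then it still fits the same leading trace.

\subsection{Tame vertices and inert children}

Fix a node and an embedding of its skeleton. A skeleton vertex is \emph{critical} if it is special, or a pole of the node, or a pole of a child with a special interior vertex. There are at most $2\sigma+4$ critical vertices. The others are \emph{ordinary}.

A child incident to an ordinary vertex $x$ is an \emph{in-child} of $x$ if it has a head at $x$, and an \emph{out-child} otherwise. Every ordinary vertex has an in-child. An in-child has no interior source, so by acyclicity its other pole is its only source. An ordinary vertex is \emph{tame} if it also has an out-child.

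Let $x$ be tame. Its heads must be consecutive, so we discard the embedding unless its in-children are consecutive. The embedding then orders the in-children, and also the out-children, from left to right. An in-child may have tails at $x$. These are \emph{west tails} if they lie to the left of all out-children and \emph{east tails} if they lie to their right. Only the leftmost in-child can have west tails, and only the rightmost can have east tails. The signature of the child tells which tails are which. An angle at $x$ between two children has weight $1$ if both are in-children, and $0$ otherwise.

The directions, pages, and marks of the ends that each child has at $x$ are known in advance. Hence every requirement on the word of $x$ is a \emph{local condition}, that is, a condition on the signature of a single child, with two exceptions. There is at most one pinned end per page, and a pinned tail of an out-child must not be covered by a tail of an in-child.

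We handle the exceptions with one bit per page. The $R$-bit of $x$ is stored in the angle between the rightmost in-child and the rightmost out-child, and gives the \emph{$R$-permit} at $x$ to one of these two. If no out-child has an $R$-end at $x$, the bit is fixed in favor of the in-child. A child without the $R$-permit at $x$ may have neither a pinned $R$-end nor an east tail at $x$. The $L$-bit is symmetric.

The word of $x$ is valid if and only if the local conditions and the permits are respected for some values of the two bits. Indeed, for a valid word, give a permit to the out-child exactly when it has a pinned end in that page. So at tame vertices we store the bits instead of letters, symbols, and words.

An in-child is \emph{inert} if both its poles are tame. By~\eqref{eq:sum} and Lemma~\ref{le:single}, both its sides have weight $0$. Its constraint therefore amounts to a relation between the bits at its poles. The following lemma shows that this relation does not link its two sides.

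\begin{lemma}\label{le:product}
The values of the bits admitted by an inert child form the product of a set of values of the $L$-bits and a set of values of the $R$-bits.
\end{lemma}
\begin{proof}
Let $J$ be inert, with source $z$ and other pole $x$. A \emph{layout} is a partial solution of $J$ that satisfies the local conditions not involving pins, with its pins erased. It is \emph{$R$-clear} if it has no east tail at $x$ and, in every directed $R$-path of $J$ ending at $x$, all tails are unbarred and outermost in $J$. The notion \emph{$L$-clear} is symmetric. In a fixed layout, the two pages are pinned independently.

\smallskip\noindent\textbf{Claim.} \emph{The $R$-edges of a layout can be pinned, respecting given $R$-bits, if and only if (i) $J$ has the $R$-permit at $x$, or (ii) the layout is $R$-clear, and $J$ has the $R$-permit at $z$ or contains no directed $R$-path from $z$ to $x$.}

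Without the permit at $x$, the $R$-edges entering $x$ are pinned at their tails. So are the $R$-edges entering those vertices, and so on. This proves necessity.

For sufficiency, block the $R$-ends that are not outermost in $J$, the barred tails, the west tails at $x$, and the $R$-ends at each pole where $J$ lacks the permit. By Lemma~\ref{le:hook}, it suffices to exclude a hook. By (ii), no hook ends at $x$ if the permit is lacking there. So the last head of a hook is not outermost in $J$. The layout comes from a partial solution, so the first tail is then unbarred and outermost in $J$. It is thus the rightmost tail of $J$ at $z$, or a west tail that is the rightmost tail of $J$ at $x$. In both cases it is exposed, which contradicts Lemma~\ref{le:single}. This proves the claim.

\smallskip
Call a layout \emph{usable} if it can be pinned for some values of the bits. Call a page \emph{relevant} if its permit at $x$ can be withheld from $J$. A usable layout is \emph{optimal} if it is clear for every relevant page for which some usable layout is clear. By the claim, it suffices to show that an optimal layout exists whenever a usable one does. We use induction on the size of $J$.

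\textbf{Case 1: $J$ has a tail at $x$.} We show that at most one page leaves a choice. A page whose permit is always given to $J$ is not relevant. For a page whose permit is never given to $J$, all usable layouts are clear. If neither happens for either page, then $J$ is the only in-child and the out-children have ends in both pages. By 4-modality, an $R$-tail of $J$ is then always an east tail, and an $L$-tail is always a west tail. So for one of the pages no layout is clear.

\textbf{Case 2: $J$ has no tail at $x$.} The layouts are now all partial solutions without $\eps$ at the poles, regardless of the other children. We prove that if there are an $L$-clear layout $\Gamma_L$ and an $R$-clear layout $\Gamma_R$, then some layout is both. We may assume that $J$ has heads of both pages at $x$, since otherwise every layout is clear for one page. In particular, $J$ is not an edge.

Consider the skeleton of $J$. Regard its parent edge as an in-child of $z$ without tails, and as an out-child of $x$ with ends in both pages. Then $z$ and $x$ behave as tame vertices, and all other skeleton vertices are ordinary.

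If $J$ is an S-node or an R-node, its skeleton has the same embedding in $\Gamma_L$ and $\Gamma_R$. For an R-node this holds because the leftmost child at $x$ has an $L$-head and the rightmost has an $R$-head, so the mirror image is not 4-modal.

Pin $\Gamma_L$ and replace the layout of each inert child by an optimal one, keeping the bits. If $J$ is a P-node, its children fall under Case 2, and we take them clear for every page for which they have a clear layout. By the claim, the result is a layout $\Gamma$ of $J$. We show that $\Gamma$ is $R$-clear. The symmetric argument, with $\Gamma_L$ in place of $\Gamma_R$, shows that it is $L$-clear.

Let $e$ lie on a directed $R$-path that ends at $x$, and let $J'$ be the child containing $e$. The path leaves $J'$ at a pole $x'$, of which $J'$ is an in-child. Either $x'=x$, or the path continues into an out-child of $x'$. So $J'$ is inert and $R$ is relevant for it. Since $\Gamma_R$ is $R$-clear, $J'$ is $R$-clear in $\Gamma_R$, and therefore in $\Gamma$. Thus the tail of $e$ is unbarred and outermost in $J'$. We are done unless this tail is at the source $z'$ of $J'$.

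If $J$ is a P-node, then $J'$ contains an $R$-path from $z$ to $x$. By the claim it has an $R$-permit in $\Gamma$, so it is the rightmost child, as required.

Otherwise, $J'$ is the rightmost out-child of $z'$ in $\Gamma_R$, and hence in $\Gamma$. If $z'\ne z$, the rightmost in-child of $z'$ is inert and $R$ is relevant for it. It is $R$-clear in $\Gamma_R$, because the tail of $e$ is outermost there and its $R$-paths into $z'$ extend through $e$ to $x$. So it is $R$-clear in $\Gamma$ and has no east tail. Hence the tail of $e$ is outermost in $\Gamma$.
\end{proof}

\subsection{R-node}

We need the grid argument of Demaine et al.~\cite{DFHT}, with balls of different radii.

\begin{lemma}\label{le:balls}
A connected planar graph whose vertices are covered by balls of radii $r_1,\dots,r_k\ge1$ has treewidth $O\big(\sqrt{r_1^2+\dots+r_k^2}\big)$.
\end{lemma}
\begin{proof}
The graph can be contracted to a planar graph with a spanning $t\times t$ grid, where $t$ is at least a constant fraction of the treewidth~\cite{RST}. Each further edge lies in a cell of the grid or joins two boundary vertices. Contraction does not increase distances. If some $r_i\ge t/10$, we are done. Otherwise, each ball contains only $O(r_i^2)$ of the $\Omega(t^2)$ vertices at grid distance at least $t/4$ from the boundary.
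\end{proof}

\begin{lemma}\label{le:R}
The table of an R-node can be computed in $2^{O(\sqrt\sigma)}$ time per skeleton edge.
\end{lemma}
\begin{proof}
There are two embeddings and $O(\sigma)$ candidates, so it suffices to solve one constraint problem of Section~\ref{sub:R}, with bits at the tame vertices.

\textbf{Contraction.} Choose an in-child of every ordinary vertex. Its source is tame or critical, and following these choices backward leads to a critical vertex. The chosen children that are inert form a forest in the skeleton. Contract them to obtain a plane multigraph $H$ with the same faces. A class of tame vertices is adjacent to a critical vertex, so every vertex of $H$ is within distance $2$ of a critical vertex.

By Lemma~\ref{le:product}, the constraint of a contracted child splits into two binary constraints, one for each side. So an angle of $H$ corresponds to a sequence of variables linked by binary constraints. We keep the first and the last variable and compose the constraints between them. Every remaining constraint involves only the four angles of one edge of $H$.

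\textbf{Domains.} For a face $f$, let $k_f$ be the number of sources of $B$ among its skeleton vertices. Let $c_f$ be the number of sources of $B$ interior to the children on $f$, where the parent edge counts as $\sigma$ sources. Put $s_f=k_f+c_f$. At most $s_f$ angles along $f$ are negative, and the total weight of $f$ is $O(s_f+1)$. So all partial weights have absolute value $O(s_f+1)$, and we can encode each variable in $f$ by $O(\log(s_f+2))$ Boolean variables.

Call $f$ \emph{heavy} if $s_f\ge3$. We have $\sum_fc_f\le4\sigma$. The incidences between sources and faces with $k_f\ge3$ form a planar bipartite graph, so there are at most $6\sigma$ of them. Therefore $\sum_{f\text{ heavy}}s_f=O(\sigma)$.

\textbf{Treewidth.} Draw the vertex-face incidence graph of $H$. It has one edge for each angle and one quadrilateral cell for each edge of $H$. Subdivide the edge of each angle by its Boolean variables. Inside each cell, join all variables on its boundary pairwise, so that any two of the new edges cross at most once. This drawing contains the constraint graph.

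Replace the crossings by vertices to obtain a planar graph $P$. From a tree decomposition of $P$ we get one of the constraint graph with bags at most twice as large: replace each crossing by one fixed end-vertex of each of its two edges.

A cell with $\rho$ variables has diameter $O(\rho^2)$ in $P$. Every vertex of $P$ is linked to a critical vertex through at most three cells. If none of them touches a heavy face, the vertex is at distance $O(1)$ from a critical vertex. Otherwise it is at distance $O(\log^2s_f)$ from the heaviest face $f$ that they touch. So $P$ is covered by balls whose squared radii sum to
\[O(\sigma)+\sum_{f\text{ heavy}}O(\log^4s_f)=O(\sigma).\]
By Lemma~\ref{le:balls}, the Boolean problem has treewidth $O(\sqrt\sigma)$. Building it takes time polynomial in $\sigma$ per skeleton edge, and the bound follows.
\end{proof}

The skeletons have linear total size, so we get the following.

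\begin{theorem}\label{th:sources}
For a digraph with $n$ vertices and $\sigma$ sources, the two-page problem can be solved in $2^{O(\sqrt\sigma)}n$ time. Under ETH, it cannot be solved in $2^{o(\sqrt\sigma)}n^{O(1)}$ time.
\end{theorem}

The lower bound follows from Theorem~\ref{th:two}, as $\sigma\le n$. The subdivision of~\cite{DFR} creates no sources, and Step~2 in the proof of Theorem~\ref{th:two} produces an instance of upward planarity. Hence both bounds transfer.

\begin{corollary}
Upward planarity can be tested in $2^{O(\sqrt\sigma)}n$ time. Under ETH, it cannot be tested in $2^{o(\sqrt n)}$ time, even for digraphs of maximum degree three.
\end{corollary}

\section{Conclusions}

We classified \textsc{Partitioned Upward Book Embedding} by the number of pages and their degrees. For two pages we determined, under ETH and up to constants in the exponent, its complexity in terms of the number of vertices, the number of sources, and the treewidth. The following questions remain:
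\begin{itemize}
\item Can partial $2$-trees be handled in subquadratic time? This would also improve the bound of~\cite{C2} for upward planarity.
\item What is the smallest treewidth for which the three-page problem is NP-complete?
\item Can the $O(n\log^3n)$ bound of~\cite{DFR} for a fixed planar embedding be lowered? Our methods do not improve it.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{ADHL} H.~A. Akitaya, E.~D. Demaine, A.~Hesterberg, and Q.~C. Liu. Upward partitioned book embeddings. In \emph{GD 2017}. arXiv:1708.06730.
\bibitem{BK} F.~Bernhart and P.~C. Kainen. The book thickness of a graph. \emph{J. Combin. Theory Ser. B}, 27, 1979.
\bibitem{BBLM} P.~Bertolazzi, G.~Di Battista, G.~Liotta, and C.~Mannino. Upward drawings of triconnected digraphs. \emph{Algorithmica}, 12, 1994.
\bibitem{BBMT} P.~Bertolazzi, G.~Di Battista, C.~Mannino, and R.~Tamassia. Optimal upward planarity testing of single-source digraphs. \emph{SIAM J. Comput.}, 27, 1998.
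\bibitem{BDD} H.~L. Bodlaender, P.~G. Drange, M.~S. Dregi, F.~V. Fomin, D.~Lokshtanov, and M.~Pilipczuk. A $c^kn$ 5-approximation algorithm for treewidth. \emph{SIAM J. Comput.}, 45, 2016.
\bibitem{C1} S.~Chaplick, E.~Di Giacomo, F.~Frati, R.~Ganian, C.~N. Raftopoulou, and K.~Simonov. Parameterized algorithms for upward planarity. In \emph{SoCG 2022}. arXiv:2203.05364.
\bibitem{C2} S.~Chaplick, E.~Di Giacomo, F.~Frati, R.~Ganian, C.~N. Raftopoulou, and K.~Simonov. Testing upward planarity of partial 2-trees. In \emph{GD 2022}. arXiv:2208.12548.
\bibitem{DFR} G.~Da Lozzo, F.~Frati, and I.~Rutter. Upward book embeddings of partitioned digraphs. In \emph{SoCG 2026}. arXiv:2603.17128.
\bibitem{DFHT} E.~D. Demaine, F.~V. Fomin, M.~Hajiaghayi, and D.~M. Thilikos. Fixed-parameter algorithms for $(k,r)$-center in planar graphs and map graphs. \emph{ACM Trans. Algorithms}, 1, 2005.
\bibitem{DT} G.~Di Battista and R.~Tamassia. Algorithms for plane representations of acyclic digraphs. \emph{Theoret. Comput. Sci.}, 61, 1988.
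\bibitem{DGL} W.~Didimo, F.~Giordano, and G.~Liotta. Upward spirality and upward planarity testing. \emph{SIAM J. Discrete Math.}, 23, 2009.
\bibitem{DLP} W.~Didimo, G.~Liotta, and M.~Patrignani. HV-planarity: algorithms and complexity. \emph{J. Comput. Syst. Sci.}, 99, 2019.
\bibitem{GT} A.~Garg and R.~Tamassia. On the computational complexity of upward and rectilinear planarity testing. \emph{SIAM J. Comput.}, 31, 2001.
\bibitem{GKS} M.~C. Golumbic, H.~Kaplan, and R.~Shamir. Graph sandwich problems. \emph{J. Algorithms}, 19, 1995.
\bibitem{GM} C.~Gutwenger and P.~Mutzel. A linear time implementation of SPQR-trees. In \emph{GD 2000}.
\bibitem{HP} L.~S. Heath and S.~V. Pemmaraju. Stack and queue layouts of directed acyclic graphs: Part II. \emph{SIAM J. Comput.}, 28, 1999.
\bibitem{HPT} L.~S. Heath, S.~V. Pemmaraju, and A.~N. Trenk. Stack and queue layouts of directed acyclic graphs: Part I. \emph{SIAM J. Comput.}, 28, 1999.
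\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 63, 2001.
\bibitem{J} B.~M.~P. Jansen, L.~Khazaliya, P.~Kindermann, G.~Liotta, F.~Montecchiani, and K.~Simonov. Upward and orthogonal planarity are W[1]-hard parameterized by treewidth. In \emph{GD 2023}. arXiv:2309.01264.
\bibitem{RST} N.~Robertson, P.~Seymour, and R.~Thomas. Quickly excluding a planar graph. \emph{J. Combin. Theory Ser. B}, 62, 1994.
\bibitem{ST} P.~D. Seymour and R.~Thomas. Call routing and the ratcatcher. \emph{Combinatorica}, 14, 1994.
\end{thebibliography}
\end{document}
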